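# Commuting tuples in SU(2) split because the torus does

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Baird–Jeffrey–Selick and Crabb on the space $Y_n$ of commuting $n$-tuples in $SU(2)$. An elementary functor on spaces with involution takes the torus $T^n$ to $Y_n$ and respects homotopies, wedges and suspensions. Applied to the textbook splitting of $\Sigma T^n$, it splits $\Sigma Y_n$ and identifies the summands in one step.

## 1. The theorem

Let $Y_n=\operatorname{Hom}(\mathbb Z^n,SU(2))\subset SU(2)^n$, based at $(1,\dots,1)$. Write $\Sigma X$ for the reduced suspension, $X^\diamond$ for the unreduced suspension based at a pole, and $mX$ for a wedge of $m$ copies of $X$. Let $P^m=\mathbb{RP}^m$, and let $L$ be the canonical line bundle over $P^2$. The sphere bundle of the $k$-fold sum $kL$ is
$$S(kL)=(S^2\times S^{k-1})/\big((u,v)\sim(-u,-v)\big).$$
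Put $Q_k=S(kL)^\diamond$. This is the space denoted $\Sigma S(kL)$ in [BJS].

**Theorem** ([BJS]; see also [C], [ACG]). *Let $n,k\ge1$.*

**(a)** *There is a homotopy equivalence*
$$\Sigma Y_n\simeq\Sigma\Big(\bigvee_{k=1}^n\binom nk Q_k\Big).$$

**(b)** *$Q_k$ is homeomorphic to $P^{k+2}=P(\mathbb R^3\oplus\mathbb R^k)$ with $P^2$ and $P^{k-1}$ collapsed to two distinct points. Moreover,*
$$Q_1\simeq S^3,\qquad Q_2\simeq S^2\vee (P^4/P^2),\qquad Q_k\simeq\Sigma P^2\vee (P^{k+2}/P^{k-1})\quad(k\ge3).$$

**(c)** *The integral cohomology groups are*
$$H^j(Y_n)\cong\begin{cases}
\mathbb Z& j=0,\\
0& j=1,\\
\mathbb Z^{\binom n2}& j=2,\\
\mathbb Z^{n}\oplus(\mathbb Z/2)^{2^n-1-n-\binom n2}& j=3,\\
\mathbb Z^{\binom nj}\oplus(\mathbb Z/2)^{\binom n{j-1}+\binom n{j-2}}& j\ge4\text{ even},\\
\mathbb Z^{\binom n{j-2}}& j\ge5\text{ odd}.
\end{cases}$$

### Earlier proofs

The substance of the theorem is (a). We know of three approaches to it.

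1. Baird, Jeffrey and Selick [BJS] separate off the set $Y_s$ of central tuples. They describe its complement by a double cover and prove that $Y_s$ is a neighbourhood deformation retract. They then write $Y_n/Y_s$ as the quotient of one auxiliary space by another and split the suspensions of both, using the equivariant splitting of the torus. Finally they identify Thom spaces, match the two splittings, and restore $Y_s$.

2. Adem and Cohen [AC] split $\Sigma\operatorname{Hom}(\mathbb Z^n,G)$ for closed subgroups $G\subset GL_m(\mathbb C)$. They filter by the number of entries equal to $1$, prove that the stages form NDR pairs, and show that the filtration splits. For $SU(2)$ the summands are $\Sigma(Y_k/S_k)$, where $S_k$ is the set of tuples with some entry $1$. Identifying these quotients is a second step, carried out by Adem, Cohen and Gómez [ACG]. Crabb [C], also building on [AC], gives a stable decomposition into indecomposable summands. (For [C] we rely on its abstract and the account in [AGG].)

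3. Adem, Gómez and Gritschacher [AGG] treat $U(m)$ and $Sp(m)$. They transfer an equivariant stable splitting of the torus along Baird's map $G/T\times_W T^n\to\operatorname{Hom}(\mathbb Z^n,G)$, which is a homology equivalence after inverting the order of the Weyl group $W$ [B]. They remark that for $Sp(1)=SU(2)$ "an ad-hoc argument is necessary to see that this splitting holds without inverting 2."

The cohomology ring, which is not part of the theorem, was computed by Fok [F].

### What is new

Our contribution is the proof of (a). We define a functor $F$ for which the whole argument is
$$\Sigma Y_n\;\cong\;F(\Sigma T^n)\;\simeq\;F\Big(\bigvee_{k=1}^n\binom nk\Sigma T^{\wedge k}\Big)\;\cong\;\bigvee_{k=1}^n\binom nk\Sigma Q_k.\tag{1}$$

The only homotopy theory in (1) is the classical splitting of the torus, which approaches 1 and 3 also use. Everything else is a comparison of quotient spaces. We need no filtration of $Y_n$, no cofibration in $Y_n$, no study of neighbourhoods of its singular points, no Thom spaces and no homology. We prove the torus splitting too, so the proof of (a) is self-contained.

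Two ingredients are borrowed. The description of $Y_n$ in Lemma 2 is known [B, BJS, F]. Replacing $i$ by an arbitrary imaginary unit, in both sets and maps, is the "circularization" of quaternionic analysis; see [GMP]. What appears to be new is the use of this construction as a functor that carries the torus splitting directly to $Y_n$.

## 2. The functor

In this section $X$ is a compact Hausdorff space with an involution $x\mapsto\bar x$. Base points are fixed, and the involution acts trivially on $I=[0,1]$ and on suspension coordinates. Define
$$F(X)=(S^2\times X)/\!\sim,\qquad (u,x)\sim(-u,\bar x),\qquad (u,x)\sim(v,x)\ \text{ if }x=\bar x .$$
The equivalence classes are the pairs $\{(u,x),(-u,\bar x)\}$ with $x\ne\bar x$ and the spheres $S^2\times\{x\}$ with $x=\bar x$. The relation is closed, so $F(X)$ is compact Hausdorff. The continuous bijections below are therefore homeomorphisms.

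An equivariant map $f$ induces the map $F(f)[u,x]=[u,f(x)]$. Since $F$ takes a point to a point, it takes based spaces to based spaces.

**Lemma 1.** *$F$ takes equivariant homotopy equivalences to homotopy equivalences. It commutes with finite wedges and with both kinds of suspension.*

*Proof.* The map $[u,(x,t)]\mapsto([u,x],t)$ is a continuous bijection, so
$$F(X\times I)\cong F(X)\times I.$$
Hence $F$ takes equivariant homotopies to homotopies, which proves the first claim.

Let $A\subset X$ be closed, invariant and nonempty. The map $F(X)\to F(X/A)$ sends $F(A)$ to a single point, because the point $A/A$ is fixed. It is a bijection between the complements. So
$$F(X/A)\cong F(X)/F(A).$$
Clearly $F$ also commutes with finite disjoint unions. Wedges and suspensions are obtained from disjoint unions and cylinders by collapsing closed invariant subsets, so the second claim follows. ∎

Let $T\subset\mathbb C$ be the unit circle, based at $1$, with complex conjugation as its involution. Products and smash products carry the diagonal involution.

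**Lemma 2.** *$F(T^n)\cong Y_n$ and $F(T^{\wedge k})\cong Q_k$.*

*Proof.* Regard $SU(2)$ as the unit quaternions and $S^2$ as the unit imaginary quaternions. Write points of $T^n$ as $a+bi$ with $a,b\in\mathbb R^n$, and consider
$$S^2\times T^n\to SU(2)^n,\qquad (u,\,a+bi)\mapsto a+bu .$$
For quaternions $p,q$ we have $pq-qp=2\operatorname{Im}p\times\operatorname{Im}q$. So a tuple commutes exactly when its imaginary parts lie on one line through $0$, and the image of the map is $Y_n$.

Furthermore, $a+bu=a'+b'u'$ exactly when $a=a'$ and either $b=b'=0$ or $(u',b')=\pm(u,b)$. This is the relation defining $F(T^n)$. Hence $F(T^n)\cong Y_n$.

Stereographic projection from $1$ identifies $T$ with $\mathbb R\cup\{\infty\}$, and conjugation with $x\mapsto-x$. Thus, in polar coordinates,
$$T^{\wedge k}=\mathbb R^k\cup\{\infty\}=(S^{k-1})^\diamond,$$
with the antipodal involution on $S^{k-1}$. That involution has no fixed points, so $F(S^{k-1})=S(kL)$ by definition. Lemma 1 gives $F(T^{\wedge k})\cong S(kL)^\diamond=Q_k$. ∎

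## 3. Proof of (a)

The next lemma is classical. We reproduce the textbook proof [H, Proposition 4I.1] to show that it respects involutions.

**Lemma 3.** *There is a based equivariant homotopy equivalence $\Sigma T^n\simeq\bigvee_{k=1}^n\binom nk\Sigma T^{\wedge k}$.*

*Proof.* By a *complex* we mean a finite CW complex with involution, built from pointwise fixed cells and interchanged pairs of cells, and based at a fixed vertex. The circle $T$ is a complex, with vertices $\pm1$ and two interchanged edges. Products of complexes are complexes.

Suppose that an invariant subcomplex $K$ of a complex $Z$ has a based equivariant contraction. Then $Z\to Z/K$ is a based equivariant homotopy equivalence. Indeed, extend the contraction cell by cell to a homotopy $h_t$ of $Z$ with $h_0=\mathrm{id}$, using a retraction of $D^m\times I$ onto $D^m\times 0\cup\partial D^m\times I$. Using the same retraction on interchanged cells makes $h_t$ equivariant. Then $h_1$ factors through $Z/K$ and gives a homotopy inverse. The two required homotopies are $h_t$ and the homotopy it induces on $Z/K$.

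Now let $A$ and $B$ be complexes. Write points of $\Sigma(A\times B)$ as $(a,b,t)$ with $0\le t\le3$. Form a quotient complex $Z$ by forgetting $b$ where $t\le1$ and forgetting $a$ where $t\ge2$. Thus $Z$ is the reduced join of $A$ and $B$ with a reduced cone attached at each end. Consider the subcomplexes
$$K=\{t\le1\text{ or }t\ge2\},\qquad K'=\{1\le t\le2,\ (a,b)\in A\vee B\}.$$
Each is a wedge $CA\vee CB$ of reduced cones. For $K'$, this is because $A\times *\times[1,2]$ is pinched to the base point at $t=2$, and $*\times B\times[1,2]$ is pinched at $t=1$. So both contract equivariantly. Since $K'$ contains the whole levels $t=1$ and $t=2$, collapsing it leaves three wedge summands:
$$\Sigma(A\times B)\cong Z/K\simeq Z\simeq Z/K'\cong\Sigma A\vee\Sigma(A\wedge B)\vee\Sigma B .$$

Taking $A=T^{n-1}$ and $B=T$ gives
$$\Sigma T^n\simeq\Sigma T^{n-1}\vee\big((\Sigma T^{n-1})\wedge T\big)\vee\Sigma T.$$
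Smashing with $T$ preserves wedges and based equivariant homotopy equivalences. The lemma follows by induction and Pascal's rule. ∎

*Proof of (a).* Apply $F$ to Lemma 3. By Lemmas 1 and 2, the result is (1). ∎

## 4. Proof of (b) and (c)

These parts are routine calculations with projective spaces.

*Proof of (b).* The map
$$S(kL)\times[0,\pi/2]\to P^{k+2},\qquad([u,v],t)\mapsto[u\cos t:v\sin t],$$
sends the two ends onto $P^2$ and $P^{k-1}$, and sends the rest bijectively onto their complement. Collapsing each end gives the stated homeomorphism.

Let $p=\min(2,k-1)$ and $q=\max(2,k-1)$, and call the two disjoint subspaces $P^p$ and $P^q$. Both are subcomplexes of the cell structure on $P^{k+2}$ cut out by the coordinate hyperplanes. So $Q_k\cong(P^{k+2}/P^q)/P^p$ is homotopy equivalent to the mapping cone of $P^p\to P^{k+2}/P^q$. This map is null-homotopic, because a path of rotations of $\mathbb R^{k+3}$ moves $P^p$ into $P^q$. Therefore
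$$Q_k\simeq\Sigma P^p\vee(P^{k+2}/P^q).$$
The cases $(p,q)=(0,2)$, $(1,2)$ and $(2,k-1)$ are the three formulas in (b). ∎

*Proof of (c).* In the usual cell structure, $P^m/P^q$ has a base point and one cell in each dimension $q+1,\dots,m$. The coboundary from the cell of dimension $j$ to that of dimension $j+1$ is $2$ for odd $j$ and $0$ for even $j$. By (b), the reduced cohomology of $Q_k$ therefore consists of the following summands.

| $k$ | one $\mathbb Z$ in degree | one $\mathbb Z/2$ in each of the degrees |
|---|---|---|
| $1$ | $3$ | none |
| $2$ | $2$ | $4$ |
| odd, $\ge3$ | $k+2$ | $3,\ k+1$ |
| even, $\ge4$ | $k$ | $3,\ k+2$ |

By (a), $\tilde H^j(Y_n)\cong\bigoplus_{k=1}^n\tilde H^j(Q_k)^{\oplus\binom nk}$. Adding the entries, and using $\sum_{k\ge3}\binom nk=2^n-1-n-\binom n2$, gives (c). ∎

For $n=3$ the groups in degrees $0,\dots,5$ are $\mathbb Z,\ 0,\ \mathbb Z^3,\ \mathbb Z^3\oplus\mathbb Z/2,\ (\mathbb Z/2)^4,\ \mathbb Z$, as listed in [BJS].

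**Remark.** Two refinements from [ACG] need no further work. First, $SO(3)$ acts on $F(X)$ through the coordinate $u$, which none of the maps or homotopies in (1) changes. So the splitting is equivariant for conjugation by $SU(2)$. Second, $T^{\wedge k}$ is $T^k$ modulo the tuples with some entry $1$. Since $F$ commutes with collapsing, $Q_k\cong Y_k/S_k$. So our summands are exactly those of Adem and Cohen.
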